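\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\card}[1]{\ensuremath{|#1|}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\emph{\color{blue} #1}}

\title{Edge cuts of simplicial polytopes by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the sharp lower bound of Pilaud, Pineda-Villavicencio and Ugon on the size of edge cuts in simplicial polytopes of dimension~$d \ge 3$.
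We order the vertices by exploring the facets that avoid one well-chosen vertex, and count each edge of the cut at its later endpoint.
The proof needs neither the Lower Bound Theorem, nor rigidity theory, nor induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A \defn{$d$-polytope} is a $d$-dimensional convex hull of a finite set of points.
Its faces of dimensions $0$, $1$, $d-2$ and~$d-1$ are its \defn{vertices}, \defn{edges}, \defn{ridges} and \defn{facets}, and the first two form its \defn{graph}.
It is \defn{simplicial} if every facet is a simplex.
We refer to~\cite{Zie95} for background on polytopes.

When the vertices of a graph are split into two nonempty sets~$V_\circ$ and~$V_\bullet$, the edges joining these sets form the \defn{edge cut}~$\E(V_\circ, V_\bullet)$.
The cut is \defn{trivial} if one of the two sets is a singleton, and \defn{minimum} if no edge cut has fewer edges.
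The graph is \defn{$c$-edge-connected} if all its edge cuts have at least $c$ edges.

By Balinski's theorem~\cite{Bal61}, every edge cut in the graph of a $d$-polytope has at least $d$ edges.
For simplicial polytopes, Pilaud, Pineda-Villavicencio and Ugon obtained the following much stronger bound~\cite[Thm.~3]{PPU22}, and showed that it is attained for all admissible sizes of the two parts~\cite[Sect.~3.5]{PPU22}.

\begin{theorem*}
Let~$d \ge 3$, and split the vertices of a simplicial $d$-polytope into two sets~$V_\circ$ and~$V_\bullet$ with~$\card{V_\bullet} \ge d$.
Then $\card{\E(V_\circ, V_\bullet)} \ge m(2d+1-m)/2$, where~$m = \min(d, \card{V_\circ})$.
\end{theorem*}

Their proof is an induction on~$d$ through vertex figures.
It combines Barnette's Lower Bound Theorem~\cite{Bar71, Bar73} with a separate treatment of dimension~$3$, a recoloring argument, a perturbation of the polytope, and a case analysis.

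In this note, we read the bound as the sum $d + (d-1) + \dots + (d-m+1)$ and find the corresponding edges directly.
All we need are two easy connectivity properties of the dual graph, which we prove in \cref{sec:dualGraphs}.
The count itself is in \cref{sec:simplicial}, where we also recall how the following consequence is derived in~\cite{PPU22}.

\begin{corollary*}
In a simplicial polytope of dimension~$d \ge 3$ and minimum degree~$\delta$, a minimum edge cut is trivial or has at least $d(d+1)/2$ edges.
In particular, the graph is $\min\{\delta, d(d+1)/2\}$-edge-connected.
\end{corollary*}

\bigskip
We end with some comments on related work and on the origin of the ingredients.
We know of no published proof of the theorem other than~\cite{PPU22}, but it can also be deduced from rigidity theory.
By a theorem of Whiteley~\cite{Whi84} (see also~\cite{Kal87}), the graph of a simplicial $d$-polytope with $v$ vertices and~$d \ge 3$ has rank~$dv - \binom{d+1}{2}$ in the generic $d$-dimensional rigidity matroid.
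The edges inside~$V_\bullet$ have rank at most~$d\card{V_\bullet} - \binom{d+1}{2}$, those inside~$V_\circ$ have rank at most~$d\card{V_\circ} - m(2d+1-m)/2$, and the cut must supply the difference.
This deduction moves all the work into a result stronger than the Lower Bound Theorem, and we do not use it.

Both lemmas of \cref{sec:dualGraphs} are classical: the first is due to Sallee~\cite[Thm.~3.5]{Sal67}, and the second is a special case of Balinski's theorem.
Reaching the vertices one by one through adjacent facets is classical too.
It appears in dual form in Barnette's work~\cite{Bar71, Bar73}, and in the combinatorial rigidity of Gromov presented in~\cite{BD08}.
On its own, this device provides only $d-1$ edges per new vertex, and gives the weaker bound~$(d-1) + \dots + (d-m)$.
Our contribution is to recover the $m$ missing edges by choosing the first facet and the last vertex suitably.

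\section{Dual graphs}
\label{sec:dualGraphs}

Throughout, $P$ is a simplicial $d$-polytope with~$d \ge 3$, and we identify its faces with their vertex sets.
Thus a facet consists of $d$ pairwise adjacent vertices, removing one of them leaves a ridge, and each ridge lies in exactly two facets.
The \defn{dual graph} of~$P$ has a node for each facet, and an edge for each ridge, joining the two facets that contain it.
It is the graph of the polar polytope~$P^*$, and is therefore connected.

\begin{lemma}
\label{lem:antistar}
The facets avoiding a given vertex~$w$ induce a connected subgraph of the dual graph.
\end{lemma}

\begin{proof}
The facets of~$P$ containing~$w$ correspond to the vertices of a facet~$W$ of~$P^*$.
Take a linear functional whose minimum over~$P^*$ is attained exactly on~$W$.
From any vertex of~$P^*$ outside~$W$, an increasing path leads to the face where the functional is maximal.
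These paths and this face avoid~$W$, and the graph of this face is connected.
\end{proof}

\begin{lemma}
\label{lem:dualCuts}
Every edge cut of the dual graph consists of at least $d$ ridges.
\end{lemma}

\begin{proof}
By connectedness, the cut contains a ridge~$R$.
For each of the $d-1$ vertices~$x \in R$, the facets containing~$R \ssm \{x\}$ induce a $2$-regular subgraph of the dual graph.
The cycle of this subgraph through~$R$ must cross the cut again, at a ridge~$R_x$ with~$R_x \cap R = R \ssm \{x\}$.
The ridges~$R_x$ are thus distinct from each other and from~$R$.
\end{proof}

\section{Simplicial polytopes}
\label{sec:simplicial}

Split the vertices of~$P$ into a nonempty set~$V_\circ$ of \defn{white} vertices and a nonempty set~$V_\bullet$ of \defn{black} vertices.
We fix the following notation:
\begin{itemize}
\item as in~\cite{PPU22}, $v_\circ = \card{V_\circ}$, $v_\bullet = \card{V_\bullet}$, $m = \min(d, v_\circ)$ and~$e_{\circ\bullet} = \card{\E(V_\circ, V_\bullet)}$,
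\item $F$ is a facet with the fewest white vertices, and $k$ is their number.
\end{itemize}
The theorem of the introduction now reads as follows.

\begin{theorem}
\label{thm:main}
If~$v_\bullet \ge d \ge 3$, then $e_{\circ\bullet} \ge \sum_{0 \le i < m} (d-i) = m(2d+1-m)/2$.
\end{theorem}

\subsection{Two auxiliary lemmas}

The first lemma selects the last vertex of our order, and the second one constructs the order.

\begin{lemma}
\label{lem:lastVertex}
Some white vertex~$w \notin F$ has at least~$d-k$ black neighbors, or else~$e_{\circ\bullet} \ge d(d-1)$.
\end{lemma}

\begin{proof}
If~$k \ge 1$, remove a white vertex from~$F$.
The resulting ridge lies in a second facet, whose additional vertex~$w$ is white by minimality of~$k$.
This vertex is adjacent to the $d-k$ black vertices of~$F$.

If~$k = 0$, then some facets are entirely black, but not all.
By \cref{lem:dualCuts}, at least $d$ ridges separate a black facet from another facet.
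Each of them consists of $d-1$ black vertices and is completed to a facet by a white vertex.
If the same white vertex~$w$ completes two of these ridges, then it has at least $d$ black neighbors, and it is not in the black facet~$F$.
Otherwise, $d$ distinct white vertices have at least $d-1$ black neighbors each.
\end{proof}

\begin{lemma}
\label{lem:order}
For any vertex~$w \notin F$, the vertices of~$P$ can be ordered so that
\begin{itemize}
\item the vertices of~$F$ come first (white before black), and $w$ comes last,
\item every other vertex is the last vertex of some facet.
\end{itemize}
\end{lemma}

\begin{proof}
By \cref{lem:antistar}, we can list the facets avoiding~$w$, starting with~$F$, so that each subsequent facet shares a ridge with an earlier one.
Each subsequent facet then introduces at most one new vertex.
Moreover, every vertex~$x \ne w$ appears in the list: if a facet~$G$ contains both $x$ and~$w$, then the other facet through~$G \ssm \{w\}$ contains~$x$ and avoids~$w$.
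After the vertices of~$F$, write down the new vertices in order of appearance, and finish with~$w$.
Each new vertex is the last vertex of the facet that introduced it.
\end{proof}

\subsection{Counting proof}

It remains to count.

\begin{proof}[Proof of \cref{thm:main}]
As~$d \ge 3$, we have $d(d-1) \ge d(d+1)/2 \ge \sum_{0 \le i < m} (d-i)$.
By \cref{lem:lastVertex}, we may thus assume that a white vertex~$w \notin F$ has at least $d-k$ black neighbors.
Note that~$k < m$, since $k < v_\circ$ (as~$w \notin F$) and $k < d$ (as some facet has a black vertex).
Order the vertices as in \cref{lem:order}, and count each edge of the cut at its later endpoint.
\begin{itemize}
\item Each black vertex has at least $k$ earlier white neighbors.
Indeed, it either belongs to~$F$ or is the last vertex of a facet, and every facet has at least $k$ white vertices.
\item The vertex~$w$ has at least $d-k$ earlier black neighbors.
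\item For~$k < i < m$, the $i$th white vertex has at least $d-i$ earlier black neighbors.
Indeed, it is not in~$F$ since~$i > k$, and it is not~$w$ since~$i < v_\circ$.
It is thus the last vertex of a facet, which can contain at most $i$ white vertices.
\end{itemize}
Since there are at least $d$ black vertices, and $kd \ge \sum_{0 \le i < k} (d-i)$, we conclude that
\[
e_{\circ\bullet} \ge kd + (d-k) + \sum_{k < i < m} (d-i) \ge \sum_{0 \le i < m} (d-i).
\qedhere
\]
\end{proof}

\begin{remark}
Convexity was only used for the connectedness of the dual graph and for \cref{lem:antistar}.
Consider a \defn{pseudomanifold} of dimension~$d-1$, that is, a finite pure simplicial complex of this dimension with a connected dual graph, in which each ridge lies in exactly two facets.
Barnette proved that the facets avoiding a vertex still induce a connected subgraph of the dual graph~\cite[Lem.~2]{Bar82} (see also~\cite[Lem.~2.1]{BV15}).
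The same proof therefore gives \cref{thm:main} for pseudomanifolds.
This extension can also be obtained from Fogelsanger's rigidity theorem~\cite{Fog88}.
\end{remark}

\subsection{Edge connectivity}

For completeness, we include the derivation of the corollaries, following~\cite[Sect.~3.4]{PPU22}.

\begin{corollary}
\label{coro:minimumCuts}
If~$P$ has minimum degree~$\delta$, then a minimum edge cut of its graph is trivial or has at least $d(d+1)/2$ edges.
In particular, this graph is $\min\{\delta, d(d+1)/2\}$-edge-connected.
\end{corollary}

\begin{proof}
A minimum edge cut has at most $\delta$ edges.
If one of its sides had $s$ vertices with~$1 < s < \delta$, then it would have at least $s(\delta-s+1) = \delta + (s-1)(\delta-s) > \delta$ edges.
Hence either the cut is trivial, or both sides have at least~$\delta \ge d$ vertices and \cref{thm:main} applies with~$m = d$.
\end{proof}

\begin{corollary}
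A simplicial $3$-polytope has only trivial minimum edge cuts.
\end{corollary}

\begin{proof}
Euler's formula gives~$\delta \le 5$, whereas a nontrivial minimum edge cut would have at least $6$ edges by \cref{coro:minimumCuts}.
\end{proof}

\end{document}
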